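\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\def\muF{\mu_\text{F}^2}
\def\muR{\mu_\text{R}^2}
\def\as{\alpha_s}
\def\DD{\mathbb{D}}
\def\BB{\mathbb{B}}
\def\re{\mathop{\text{Re}}}
\def\im{\mathop{\text{Im}}}
\def\Li{\text{Li}_2}
\def\an{\text{an}}

\begin{document}

\title{Analyticity of the factorized pion form factor\\
       with complete ERBL evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Karanikas--Stefanis ``analytization'' of the factorized pion form
factor is extended from the first logarithm of the factorization scale
to the exact solution of the ERBL equation, with operator mixing and
infinitely many Gegenbauer harmonics.
We show that the analytic amplitude samples the evolution only at
complex scales where $|\alpha_s|\le 2/b_0$, however small $Q^2>0$ is.
At next-to-leading order we prove that the scaled form factor is
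bounded on the whole spacelike axis for every bounded distribution
amplitude, including the flat one, given at a scale where
$\alpha_s>2/b_0$.
It is exactly independent of the factorization scale, and its
dependence on the matching scales is bounded uniformly in $Q^2$ and
vanishes in both the infrared and the ultraviolet.
The result extends to higher orders for any finite number of harmonics,
and for infinitely many under two explicit conditions on the kernels.
By contrast, the analyticized leading-logarithmic series at a fixed
factorization scale converges only if
$\mu_\text{R}^2\ge\Lambda\mu_\text{F}$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Predictions for hard exclusive processes inherit the Landau singularity
of the running coupling twice: through the hard-scattering amplitude and
through the Efremov--Radyushkin--Brodsky--Lepage (ERBL) evolution
\cite{ER80,LB80} of the distribution amplitudes (DAs).
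Analytic Perturbation Theory (APT) \cite{SS97} removes this singularity
by retaining only the discontinuity across the timelike axis.
Karanikas and Stefanis (KS) \cite{KS01} proposed to impose this
requirement on the entire partonic amplitude.
This leads to Fractional APT (FAPT) \cite{BMS05}, whose couplings are
now available through five loops \cite{CK12,KZ22}.
Bakulev, Karanikas, and Stefanis (BKS) \cite{BKS05} applied the proposal
to the pion form factor at next-to-leading order (NLO); see also
\cite{BPS09}.
They held the factorization scale $\mu_\text{F}$ fixed and included the
term $\as^2\ln(Q^2/\muF)$ in the dispersion integral.
For a DA with two non-asymptotic harmonics, evolved at leading order
(LO), they found numerically a variation of about one percent for $\muF$
between 1 and 10~GeV$^2$.

That term, however, is only the first of an infinite series.
In standard perturbation theory the summation of this series removes
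$\mu_\text{F}$ altogether and amounts to evolving the DA to the scale
$Q$ \cite{MNP01}.
The fractional powers of the coupling which then appear were identified
in \cite{BKS05,BMS05}.
They have been treated harmonic by harmonic in light-cone sum rules for
the transition \cite{AMS18} and electromagnetic \cite{AMP25} form
factors, and analytic couplings have been used for the former through
next-to-next-to-leading order (NNLO) \cite{ZCK26}.
The standard calculation of the electromagnetic form factor has also
reached NNLO \cite{CCFJ23,Ji24,BMMS17}, and a recent lattice analysis
finds that the lowest harmonics do not suffice to describe it
\cite{Lat26}.
Beyond LO the harmonics mix, so that even a polynomial DA acquires
infinitely many of them.
To our knowledge, it has not been established that the analytic
amplitude exists when all of them are kept.
The difficulty is that below the normalization scale of the DA the
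evolution runs backward.
It amplifies the $n$th harmonic by a power of $n$, which at one loop
grows without bound as the Landau pole is approached.

In this work we show that the KS prescription itself resolves this
difficulty.
We write the analytic amplitude as a sum of ordinary perturbative
amplitudes at complex scales, where the coupling is always small, and we
control the ERBL evolution to these scales uniformly in $Q^2$ and in the
number of harmonics.
This gives an analytic form factor with complete evolution and with no
dependence on $\mu_\text{F}$, a criterion for the admissible end-point
behavior of the DA which is sharp at LO, and a uniform bound on the
remaining scale ambiguity.
Our treatment is analytic throughout and concerns the leading-twist
factorized contribution only.

The paper is organized as follows.
Section \ref{sec:standard} fixes the notation and states the properties
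of the perturbative kernels that we need.
In Sec.\ \ref{sec:analyticity} we represent the dispersive image by a
sum over complex scales and define the ``analytization'' with complete
evolution.
Section \ref{sec:FF} contains the main result, its consequences, and a
comparison with the fixed-scale procedure.
We conclude in Sec.\ \ref{sec:concl}.
The estimates on which the argument rests are derived in four
appendices.

\section{Factorized Pion Form Factor with Evolution in
         Standard Perturbation Theory}
\label{sec:standard}

We take $N_f=3$, so that $b_0=9$, and use the variables
\begin{equation}
 L=\ln\frac{Q^2}{\Lambda^2}\,,\qquad
 a=\frac{b_0\as}{4\pi}\,,\qquad
 \frac{da}{dL}=-a^2P(a)\,,\qquad
 P(a)=1+c_1a+c_2a^2+\ldots\,,
\label{eq:RG}
\end{equation}
with $c_j=b_j/b_0^{j+1}$.
The $\beta$ function and the evolution kernel are truncated at finite
orders, and the resulting equations are solved exactly.
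The pion DA is expanded as
\begin{equation}
 \varphi(x)=6x\bar x\sum_{n=0,2,4,\ldots}\varphi_n\,C_n^{3/2}(2x-1)\,,
 \qquad \varphi_0=1\,,\qquad \bar x\equiv1-x\,,
\end{equation}
and $\varphi^\text{as}=6x\bar x$ is its asymptotic form.
The input at the normalization scale $\mu_0$ is denoted by $\varphi_*$,
and the coupling there by $a_*$.
We write the ERBL equation for the moments in the form
\begin{equation}
 \frac{d\varphi}{dL}=-\left[\Gamma(a)\,\DD+a^2\,\BB(a)\right]\varphi\,,
 \qquad
 \Gamma(a)=a\,(1+K_1a+\ldots)\,,\qquad
 \BB(a)=\BB_0+a\BB_1+\ldots
\label{eq:ERBL}
\end{equation}
Here $\Gamma$ is the normalized cusp anomalous dimension, with
$K_1=(19-\pi^2)/9$ and $K_2\simeq1.431$ \cite{MVV04}.
The matrices $\BB_j$ are lower triangular, and their $n=0$ row vanishes
by current conservation.
The matrix $\DD$ is diagonal, with entries
\begin{equation}
 \nu_n=\kappa\left[S_1(n+1)-\frac34-\frac{1}{2(n+1)(n+2)}\right],
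 \qquad \kappa=\frac{4C_\text{F}}{b_0}=\frac{16}{27}\,,
\label{eq:nu}
\end{equation}
where $S_1(n)=\sum_{i=1}^n1/i$.
Thus $\nu_0=0$, $\nu_2=50/81$, $\nu_4=364/405$, and
$\nu_n=\kappa\ln(n+1)+O(1)$.

At order N$^k$LO the factorized form factor reads
\begin{equation}
 Q^2F_\pi^\text{Fact}={\cal N}f(L)\,,\qquad
 f(L)=\sum_{j=0}^k a^{j+1}\,t_j[\varphi,\varphi]\,,\qquad
 {\cal N}=\frac{32\pi^2f_\pi^2}{b_0}\,,
\label{eq:f}
\end{equation}
where $a$ and $\varphi$ are taken at the scale $Q^2$.
The bilinear forms $t_j[\varphi,\psi]$ are the convolutions of
$\varphi(x)\psi(y)$ with the hard kernels $t_j(x,y)$ at $\muR=\muF=Q^2$,
and $t_0=1/(9\bar x\bar y)$ gives
$t_0[\varphi,\varphi]=(\sum_n\varphi_n)^2$.
Let $U$ be the evolution operator from $\muF$ to $Q^2$.
Then $f$ is the convolution of two DAs at the scale $\muF$ with the hard
amplitude $\sum_ja^{j+1}t_j[U\,\cdot\,,U\,\cdot\,]$, in which the
logarithms of $Q^2/\muF$ have been summed.
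By the group property of $U$, this convolution does not depend on
$\mu_\text{F}$ \cite{MNP01}.
Let $\Pi_N$ project on the harmonics with $n\le N$, and let $f_N$ be
obtained from $f$ by the replacement $\varphi\to\Pi_N\varphi$.
Because the mixing is triangular, $\Pi_N\varphi$ obeys a closed finite
system, and $f_N$ is independent of $\mu_\text{F}$ as well.

The amount of evolution is measured by the ``time''
\begin{equation}
 \tau(a)=\int_a^{a_*}\frac{\Gamma(a')\,da'}{a'^2P(a')}
 =\ln\frac{a_*}{a}+h(a_*)-h(a)\,,\qquad
 h(a)=\int_0^a\left[\frac{\Gamma(a')}{a'P(a')}-1\right]\frac{da'}{a'}\,,
\label{eq:tau}
\end{equation}
and we put $\bar h=\max_{|a|\le1/\pi}|h(a)|$.
The size of the high harmonics is measured by the norms
\begin{equation}
 \|\varphi\|_s^2=\sum_n\frac{3(n+1)(n+2)}{2(2n+3)}\,
   e^{2s\nu_n/\kappa}\,|\varphi_n|^2\,,
\label{eq:norm}
\end{equation}
whose weights behave as $(n+1)^{1+2s}$.
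They are chosen so that
$\|e^{-\tau\DD}\varphi\|_s=\|\varphi\|_{s-\kappa\re\tau}$ for complex
$\tau$.
The index $s$ is related to the end-point behavior by
(Appendix \ref{app:kernels})
\begin{equation}
 \int_0^1\frac{|\varphi|^2\,dx}{(x\bar x)^{1+s}}\le C\|\varphi\|_s^2\,,
 \qquad
 \|\varphi\|_{-s}^2\le C\int_0^1\frac{|\varphi|^2\,dx}{(x\bar x)^{1-s}}\,,
 \qquad 0\le s\le1\,.
\label{eq:Hardy}
\end{equation}
In particular, a bounded DA has a finite norm for every negative index.
Here and below, $C$ denotes constants that do not depend on $Q^2$ or $N$.

We shall use three properties of the perturbative input.
\begin{itemize}
\item[(R)] \emph{Running.}
Either $P=1$, or $\sum_{j\ge2}|c_j|\pi^{1-j}<c_1<\pi/2$ and $P>0$ on
$[0,a_*]$.
\item[(E)] \emph{Evolution.}
Each $\BB_j$ is bounded in the norm $\|\cdot\|_1$.
Moreover, $\Gamma(a)>0$ for $0<a\le\max(a_*,1/\pi)$, and
$2\kappa\bar h<1$.
\item[(T)] \emph{Hard kernels.}
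Each $|t_j(x,y)|$ is bounded by $C/(x\bar xy\bar y)$ times a power of
$1+|\ln(x\bar xy\bar y)|$.
\end{itemize}
In the $\overline{\text{MS}}$ scheme
$c_1,\ldots,c_4\simeq0.790,\,0.883,\,1.843,\,2.208$ \cite{BCK17}.
The sum in (R) is then less than $0.54$, so that (R) holds through five
loops.
From Eq.\ (\ref{eq:tau}),
\begin{equation}
 \bar h\le\frac{\sum_j|K_j-c_j|\,\pi^{-j}/j}{1-\sum_j|c_j|\,\pi^{-j}}\,.
\end{equation}
This is less than $0.10$ at NLO and $0.16$ at NNLO, well below
$1/(2\kappa)=27/32$.
The remaining parts of (E) and (T) are trivial at LO and are
\emph{proved} at NLO in Appendix \ref{app:kernels}.

At three loops the diagonal elements satisfy (E) \cite{MVV04}, and so
does any finite set of off-diagonal ones, such as that listed in
\cite{BMMS17}.
The end-point expansions of $t_2$ given in \cite{CCFJ23} are of the form
(T).
We have not proved (E) for the full three-loop matrix, nor (T) for $t_2$
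on the whole unit square.
Beyond NLO they are therefore assumptions, needed only in the limit
$N\to\infty$.

\section{Analyticity of Partonic Amplitudes at Arbitrary Order}
\label{sec:analyticity}

\subsection{Running Coupling at Complex Scales}

Let $z$ be the complex continuation of $L$.
The timelike axis corresponds to $\im z=\pm\pi$ and is reached, as usual,
from the region of large $Q^2$.
Under condition (R) the coupling can be continued further, to the whole
half-plane $\im z\ge\pi$, where (Appendix \ref{app:coupling})
\begin{equation}
 \im\frac{1}{a(z)}\ge\im z\,,\qquad
 a(z)=\frac1z+O\!\left(\frac{\ln|z|}{|z|^2}\right).
\label{eq:abound}
\end{equation}
The values for $\im z\le-\pi$ follow by complex conjugation.

The analytic image of an amplitude $g$ is defined by \cite{SS97,KS01}
\begin{equation}
 [g]_\an(L)=\frac1\pi\int_0^\infty\frac{d\sigma}{\sigma+Q^2}\,
   \im g\!\left(\ln\frac{\sigma}{\Lambda^2}-i\pi\right).
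\label{eq:disp}
\end{equation}
For $g=1/z$ it is the one-loop coupling of Shirkov and Solovtsov,
${\cal A}(L)=1/L-1/(e^L-1)$.
Suppose that $g$ is analytic for $|\im z|\ge\pi$, takes conjugate values
at conjugate points, and satisfies there
\begin{equation}
 g(z)=\frac{g_0}{z}+O\!\left(|z|^{-1-\delta}\right),\qquad 0<\delta<1\,.
\label{eq:gasym}
\end{equation}
With the notation $z_l=L+2\pi il$, the residue theorem gives
(Appendix \ref{app:coupling})
\begin{equation}
 [g]_\an(L)=g_0\,{\cal A}(L)-\sum_{l\ne0}\left[g(z_l)-\frac{g_0}{z_l}\right]
 =\frac{g_0}{2}-\sum_{l\ge1}\left[g(z_l)+g(z_{-l})\right].
\label{eq:images}
\end{equation}
For powers of the one-loop coupling this is the classical Jonqui\`ere
relation, applied to the polylogarithmic formula of \cite{BMS05}.
For $|\im L|\le\pi$ the first sum is $O((1+|L|)^{-\delta})$.
Hence $[g]_\an$ is bounded and tends to $g_0$ as $Q^2\to0$.

What matters for us is that the term $l=0$, which contains the Landau
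singularity, is absent from Eq.\ (\ref{eq:images}).
In all the other terms Eq.\ (\ref{eq:abound}) yields, for real $L$,
\begin{equation}
 |a(z_l)|\le\frac{1}{2\pi|l|}\,,\qquad\text{i.e.,}\qquad
 |\as(z_l)|\le\frac{2}{b_0|l|}\,.
\label{eq:small}
\end{equation}

\subsection{``Analytization'' Procedures}

The KS prescription can be combined with the evolution in three ways.
In each of them the overall factor $1/Q^2$ is kept outside the
dispersion integral, as in \cite{BKS05}.
\begin{itemize}
\item \emph{Fixed-scale} ``analytization'' \cite{BKS05}.
The DA is held at a fixed $\mu_\text{F}$, and Eq.\ (\ref{eq:disp}) is
applied to the fixed-order hard amplitude, logarithms included.
\item \emph{Term-by-term} ``analytization''
\cite{BMS05,AMS18,AMP25}.
The evolution factor $a^{\nu_n}$ of each retained harmonic is absorbed
into a fractional analytic coupling.
\item ``Analytization'' with \emph{complete evolution} (this work).
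The exact solution of Eq.\ (\ref{eq:ERBL}) is inserted, and all
harmonics are kept:
\begin{equation}
 \left[Q^2F_\pi^\text{Fact}\right]_\text{KS}
 ={\cal N}\lim_{N\to\infty}[f_N]_\an(L)\,.
\label{eq:def}
\end{equation}
\end{itemize}
The last procedure reduces to the second one at LO and finite $N$.

To decide whether the limit (\ref{eq:def}) exists, we need the DA at the
scales $z_l$.
Let $\Omega$ be a set of values of $L$ in the strip $|\im L|\le\pi$.
The real axis corresponds to $Q^2>0$, and the whole strip to the cut
$Q^2$ plane.
The shortest evolution time that occurs is
\begin{equation}
 \tau_\Omega=\inf_{L\in\Omega,\ l\ne0}\re\tau\big(a(z_l)\big)\,.
\end{equation}
By Eqs.\ (\ref{eq:tau}) and (\ref{eq:abound}),
$\tau_\Omega\ge\tau(1/y)-2\bar h$, where $y=2\pi$ for the real axis and
$y=\pi$ for the strip.
At NLO one can say more.
There $h(a)=(K_1/c_1-1)\ln(1+c_1a)$ with $K_1>c_1$, so that
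$\re\tau(a)\ge\tau(|a|)$ and
\begin{equation}
 \tau_\Omega\ge\tau(1/y)\ge\ln(ya_*)\qquad\text{if }ya_*\ge1\,.
\label{eq:tauNLO}
\end{equation}
Thus, if $\as(\mu_0^2)>2/b_0$, the evolution runs \emph{forward} at every
scale that enters the analytic amplitude, for all $Q^2>0$.

\section{Analyticized Pion Form Factor}
\label{sec:FF}

\subsection{Existence and Independence of the Factorization Scale}

Our main result is the following.

\emph{Assume (R), (E), and (T), and let $\|\varphi_*\|_{s_0}$ be finite
for some $s_0\le1$ such that}
\begin{equation}
 s_0+\kappa\,\tau_\Omega>0\,.
\label{eq:crit}
\end{equation}
\emph{Then the limit (\ref{eq:def}) exists uniformly on $\Omega$, is
bounded there, does not depend on $\mu_\text{F}$, and is given by the
absolutely convergent series}
\begin{equation}
 \left[Q^2F_\pi^\text{Fact}\right]_\text{KS}
 ={\cal N}\left\{\frac12-\sum_{l\ge1}
  \big[f(L+2\pi il)+f(L-2\pi il)\big]\right\}.
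\label{eq:main}
\end{equation}
\emph{The error made by keeping only the harmonics with $n\le N$ is at
most $CN^{-\eta}$ on $\Omega$, for any
$\eta<s_1\equiv\min(s_0+\kappa\tau_\Omega,\,1-2\kappa\bar h)$.
For fixed $N$, the corresponding formula for $[f_N]_\an$ holds at any
order and for any DA under condition (R) alone.}

To prove this, fix $0<s<s_1$ and put $\delta=\nu_2/2$.
We show in Appendix \ref{app:evolution} that
\begin{equation}
 \|\varphi(a)-\varphi^\text{as}\|_s\le C\,|a|^\delta\,\|\varphi_*\|_{s_0}
 \qquad\text{for }\ |a|\le\frac1\pi\,,\quad\re\tau(a)\ge\tau_\Omega\,.
\label{eq:key}
\end{equation}
On the other hand, the Cauchy--Schwarz inequality and
Eq.\ (\ref{eq:Hardy}) give
$\int|\varphi|(x\bar x)^{-1-s'/4}dx\le C\|\varphi\|_{s'}$ for
$0<s'\le1$.
Condition (T) therefore implies
\begin{equation}
 |t_j[\varphi,\psi]|\le C\,\|\varphi\|_{s'}\|\psi\|_{s'}
 \qquad\text{for every }s'>0\,.
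\label{eq:tbound}
\end{equation}
Since $t_0[\varphi^\text{as},\varphi^\text{as}]=1$, it follows that
$|f-a|\le C|a|^{1+\delta}$ at all the points $z_l$.
By Eq.\ (\ref{eq:abound}), this is the estimate (\ref{eq:gasym}) with
$g_0=1$.
For $0<s'<s$ we also have
$\|(1-\Pi_N)\varphi\|_{s'}\le CN^{s'-s}\|\varphi-\varphi^\text{as}\|_s$,
whence
\begin{equation}
 |f(z_l)-f_N(z_l)|\le C\,N^{s'-s}\,|z_l|^{-1-\delta}\,.
\label{eq:fN}
\end{equation}
For fixed $N$ all the norms are equivalent, and Eq.\ (\ref{eq:key})
holds for $\Pi_N\varphi$ with an $N$-dependent constant and without any
restriction on $\re\tau$.
Hence Eq.\ (\ref{eq:images}) applies to $f_N$.
Summing Eq.\ (\ref{eq:fN}) over $l$ now gives Eq.\ (\ref{eq:main}) and
the error estimate.
Finally, each $f_N$ is independent of $\mu_\text{F}$, and so is the
limit.
This completes the proof.

If Eq.\ (\ref{eq:crit}) holds for the whole strip, then
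Eq.\ (\ref{eq:fN}) is also valid on the lines $\im z=\pm\pi$.
The complete amplitude then obeys the dispersion relation
(\ref{eq:disp}) and is analytic in the cut $Q^2$ plane.

The two limits of Eq.\ (\ref{eq:main}) on the spacelike axis are
\begin{equation}
 \left[Q^2F_\pi^\text{Fact}\right]_\text{KS}
 \ \xrightarrow[Q^2\to0]{}\ \frac{32\pi^2f_\pi^2}{b_0}\,,
 \qquad
 \left[Q^2F_\pi^\text{Fact}\right]_\text{KS}-{\cal N}f(L)
 \ \underset{Q^2\to\infty}{=}\ O\!\left(\frac{\Lambda^2}{Q^2}\right).
\label{eq:limits}
\end{equation}
The first follows from $g_0=1$ and is independent of the DA and of the
order.
For the second, note that Eq.\ (\ref{eq:key}) holds in a whole
half-plane of large $\re z$.
There the difference, divided by ${\cal N}$, equals
$-1/(e^L-1)-\sum_{l\in\mathbb{Z}}[f(z_l)-1/z_l]$.
This expression is analytic, has period $2\pi i$, and vanishes as
$\re L\to\infty$.
It is therefore an analytic function of $e^{-L}$ with a zero at the
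origin.

At NNLO, with $N$ finite and $a_l=a(z_l)$, our formula for real $L$
becomes
\begin{equation}
 [f_N]_\an=\frac12-2\re\sum_{l\ge1}\sum_{m,n\le N}
 \varphi_m(z_l)\,\varphi_n(z_l)
 \left[a_l+\frac{4}{81}\,{\cal T}^{(1)}_{mn}a_l^2
          +\frac{16}{729}\,{\cal T}^{(2)}_{mn}a_l^3\right].
\label{eq:NNLO}
\end{equation}
The numbers ${\cal T}^{(j)}_{mn}$ are those of Table I in
\cite{CCFJ23}, taken at $\mu=Q$.
For $m=n=0$ the bracket reads $a_l+2.93\,a_l^2+11.3\,a_l^3$, with
$|a_l|\le1/(2\pi)$ at every $Q^2$.

\subsection{End-Point Behavior of the Distribution Amplitude}

At NLO the conditions (R), (E), and (T) are satisfied, and only
Eq.\ (\ref{eq:crit}) remains.
Combining it with Eqs.\ (\ref{eq:Hardy}) and (\ref{eq:tauNLO}), we find:
\begin{itemize}
\item if $\as(\mu_0^2)>2/b_0\simeq0.22$, \emph{every bounded DA} gives a
scaled form factor that is bounded for all $Q^2>0$;
\item if $\as(\mu_0^2)>4/b_0\simeq0.44$, every bounded DA gives a form
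factor that is analytic in the cut plane.
\end{itemize}
Unbounded DAs are admissible too.
For $\as(\mu_0^2)=0.5$, for example, it suffices on the spacelike axis
that $|\varphi_*|\le C(x\bar x)^p$ with $p>-0.24$.

The dependence on the end-point region is continuous, uniformly in
$Q^2$.
Indeed, the estimate behind Eq.\ (\ref{eq:key}) is linear in the input.
Applied to the difference of two normalized DAs, it shows that their
analytic form factors, scaled with $Q^2$, differ by at most
$C\|\varphi_*-\varphi_*'\|_{s_0}$.
Suppose that two bounded DAs differ only within a distance $\epsilon$ of
the end points.
By Eq.\ (\ref{eq:Hardy}), the difference is then $O(\epsilon^{s/2})$ for
any $0<s<\min(1,\kappa\tau_\Omega)$.

The criterion (\ref{eq:crit}) cannot be improved at LO.
Take one-loop running, real $L$, and $\varphi_*\propto(x\bar x)^p$ with
$-1<p\le1/2$.
We show in Appendix \ref{app:thresholds} that the limit (\ref{eq:def})
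exists for $p>p_c$ and does not exist for $p<p_c$, where
\begin{equation}
 p_c=-\frac{2C_\text{F}}{b_0}\,
      \ln\!\left(a_*\sqrt{L^2+4\pi^2}\right).
\label{eq:pc}
\end{equation}
It is known that ordinary evolution shifts the end-point exponent by an
amount proportional to $\tau$ \cite{RT14}.
Accordingly, the standard form factor has the same threshold with $L$ in
place of $\sqrt{L^2+4\pi^2}$, and for the flat DA it diverges at all
$\Lambda<Q\le\mu_0$.

\subsection{Remaining Scale Dependence}

The truncation of the hard amplitude still leaves an ambiguity.
It is exposed by matching at $\muR=\lambda_\text{R}Q^2$ and
$\muF=\lambda_\text{F}Q^2$ instead of at $Q^2$:
\begin{equation}
 f^\lambda=\sum_{j=0}^ka_\text{R}^{j+1}\,
   t_j^\lambda[\varphi_\text{F},\varphi_\text{F}]\,.
\label{eq:flambda}
\end{equation}
Here $a_\text{R}$ is the coupling at $\muR$ and $\varphi_\text{F}$ is the
DA at $\muF$.
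The forms $t_j^\lambda$ are fixed by requiring that $f^\lambda$ and $f$
agree through order $a_\text{R}^{k+1}$.
If Eq.\ (\ref{eq:crit}) holds on the real axis and
$\ln\lambda_\text{R,F}$ vary over a bounded interval, then
\begin{equation}
 \left|[f^\lambda]_\an-[f]_\an\right|
 \le\frac{C}{(L^2+4\pi^2)^{(k+1)/2}}
 \qquad\text{for all }Q^2>0\,.
\label{eq:scale}
\end{equation}

To see this, note that the $t_j^\lambda$ are finite combinations of the
$t_i$ with insertions of $\DD$ and $\BB_j$.
The matrix $\DD$ grows only logarithmically, and the $\BB_j$ are bounded
for every index $s\le1$ (Appendix \ref{app:evolution}).
All these forms therefore obey Eq.\ (\ref{eq:tbound}), and the main
result applies to $f^\lambda$, again with $g_0=1$.
The derivative of $f^\lambda$ with respect to $\ln\lambda_\text{R}$ or
$\ln\lambda_\text{F}$ is a finite sum of such forms, multiplied by
polynomials in $a_\text{R}$ and $a_\text{F}=a(\muF)$.
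For small $|a_\text{R}|$ the coupling $a_\text{F}$ is an analytic
function of $a_\text{R}$, and all terms through $a_\text{R}^{k+1}$ cancel
by construction.
Where $|a_\text{R}|$ is not small, the derivative is bounded.
It is thus at most $C|z_l|^{-k-2}$ at the point $z_l$, and summation over
$l$ gives Eq.\ (\ref{eq:scale}).

The ambiguity therefore vanishes as $Q^2\to0$.
At large $Q^2$ it reduces to the standard $O(L^{-k-2})$, by
Eq.\ (\ref{eq:limits}).

\subsection{Comparison with the Fixed-Scale Procedure}

The fixed-scale amplitude is obtained from Eq.\ (\ref{eq:flambda}), with
finitely many harmonics, by setting $\lambda_\text{F}=\muF/Q^2$ with
constant $\mu_\text{F}$.
Its leading logarithms follow from one-loop running.
Put $z=\ln(\muR/\Lambda^2)$, $L_\text{F}=\ln(\muF/\Lambda^2)>0$, and
$\nu=\nu_m+\nu_n$.
The N$^j$LO contribution of the pair $(m,n)$ is then
$\varphi_m(\muF)\varphi_n(\muF)G_j(z)$, where
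\begin{equation}
 G(\epsilon,z)=\sum_{j\ge0}\epsilon^jG_j(z)
 =\frac1z\left(1-\epsilon\,\frac{\ln\lambda_\text{R}}{z}\right)^{-1-\nu}
  (1-\epsilon w)^\nu\,,\qquad w=1-\frac{L_\text{F}}{z}\,.
\label{eq:G}
\end{equation}
The term $G_1=[\ln\lambda_\text{R}-\nu\ln(Q^2/\muF)]/z^2$ contains the
logarithm treated by BKS.

Only the leading logarithms contribute to the coefficient $g_0$ in
Eq.\ (\ref{eq:gasym}), whatever the loop order of the coupling.
At N$^k$LO they give
\begin{equation}
 g_0=\sum_{m,n}\varphi_m(\muF)\,\varphi_n(\muF)\,
     (-1)^k\binom{\nu_m+\nu_n-1}{k}\,.
\label{eq:g0}
\end{equation}
This number is the limit of $Q^2F_\pi^\text{Fact}/{\cal N}$ as $Q^2\to0$
and of $LQ^2F_\pi^\text{Fact}/{\cal N}$ as $Q^2\to\infty$.
In general it depends on $\mu_\text{F}$ at every finite order, whereas
with complete evolution both limits equal one.
At NLO, $g_0=\Sigma_0(\Sigma_0-2\Sigma_1)$, with
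$\Sigma_0=\sum_n\varphi_n$ and $\Sigma_1=\sum_n\nu_n\varphi_n$.
The coefficient of the logarithm is proportional to $\Sigma_1$.
For the DA used by BKS, $\varphi_2=0.20$ and $\varphi_4=-0.14$ at
$\mu_0$, it happens to be very small,
$\Sigma_1\simeq0.123-0.126$.

Nor can the $\mu_\text{F}$ dependence always be removed by going to
higher orders.
Let $\nu>0$ be non-integer and $|\ln\lambda_\text{R}|<2\pi$.
We prove in Appendix \ref{app:thresholds} that
\begin{equation}
 \sum_{j\ge0}[G_j]_\an\ \ \text{converges}
 \qquad\Longleftrightarrow\qquad \muR\ge\Lambda\,\mu_\text{F}\,.
\label{eq:threshold}
\end{equation}
When the series converges, its sum is the result with complete LO
evolution.
Otherwise it diverges geometrically, although each of its terms is
infrared finite.
As an indication, the values $\Lambda=0.4$~GeV and
$\mu_\text{F}=2.4$~GeV of \cite{BKS05} put the threshold at
$Q^2\simeq1$~GeV$^2$ for $\lambda_\text{R}=1$.
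For the Brodsky--Lepage--Mackenzie scale used there,
$\lambda_\text{R}\simeq0.01$, it lies near $100$~GeV$^2$.
The representation (\ref{eq:main}) has no such threshold.

\section{Summary and Conclusions}
\label{sec:concl}

We have examined how the KS analyticity requirement acts on the
evolution of the pion DA.
The three procedures compare as follows.
\begin{itemize}
\item
The \emph{fixed-scale} ``analytization'' \cite{BKS05} makes each order
of the scaled form factor infrared finite.
It leaves a dependence on $\mu_\text{F}$ in both asymptotic limits, and
its leading-logarithmic series converges only for
$\muR\ge\Lambda\mu_\text{F}$.
\item
The \emph{term-by-term} ``analytization'' sums the logarithms for each
harmonic.
At LO the sum over harmonics converges for end-point exponents above the
threshold (\ref{eq:pc}) and diverges below it.
\item
The ``analytization'' with \emph{complete evolution} includes the mixing
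and all harmonics.
Under condition (\ref{eq:crit}) it gives a bounded scaled form factor,
Eq.\ (\ref{eq:main}), that is exactly independent of $\mu_\text{F}$ and
obeys the uniform estimate (\ref{eq:scale}).
At NLO no assumption on the kernels is left, and every bounded DA is
admissible if $\as(\mu_0^2)>2/b_0$.
At higher orders the result requires only (R) for finitely many
harmonics, and (E) and (T) as well for infinitely many.
\end{itemize}

We have not evaluated the constants in our bounds, and we make no
statement about the convergence of the hard series as $k\to\infty$.
At low $Q^2$ the factorized term must still be supplemented by the soft
contribution before it is compared with data.
Within these limits, analyticity does more than remove the Landau
singularity: it also prevents the ERBL evolution from running backward,
and so controls the end-point region at all spacelike momenta.

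\appendix

\section{Coupling and dispersion integral at complex scales}
\label{app:coupling}

We first derive Eq.\ (\ref{eq:abound}), which is trivial for $P=1$.
Otherwise choose $y_0<\pi$ such that the inequalities in (R) remain true
with $\pi$ replaced by $y_0$.
The function $u=1/a=\rho e^{i\theta}$ obeys $du/dz=P(1/u)$.
If $\im u\ge y_0$, then $1/\rho\le\sin\theta/y_0$, and therefore
\begin{equation}
 \im P(1/u)=-\sum_j\frac{c_j\sin j\theta}{\rho^j}
 \le-\frac{\sin\theta}{\rho}\Big[c_1-\sum_{j\ge2}|c_j|y_0^{1-j}\Big]\le0\,,
 \qquad
 |P(1/u)-1|\le\frac{2c_1}{y_0}<1\,.
\label{eq:ImP}
\end{equation}
In a half-plane of large $\re z$ the solution is obtained by inverting
$z=u-c_1\ln u+\text{const}+O(1/u)$, with a real constant.
Thus $u=z+O(\ln|z|)$ there, and $\im u\to\im z$ as $\re z\to+\infty$.

Now follow a line $\im z=y>y_0$ to the left.
By Eq.\ (\ref{eq:ImP}), $\im u$ cannot decrease and $du/dz$ stays
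bounded.
The solution hence exists on the whole line and satisfies $\im u\ge y$.
It is analytic in $z$, because solutions depend analytically on their
initial data.
Moreover, $\re(du/dz)\ge1-2c_1/y_0>0$ in a convex domain, so that
$|u(z)-u(z')|\ge(1-2c_1/y_0)|z-z'|$.
Together with $|u|\ge\pi$, this gives $|u|\ge|z|/C$ for $\im z\ge\pi$.
Integrating $du/dz-1=O(1/|z|)$, we obtain $u=z+O(\ln|z|)$, as required.

Next we derive Eq.\ (\ref{eq:images}).
For $|\im L|<\pi$, Eq.\ (\ref{eq:disp}) can be written as
\begin{equation}
 [g]_\an(L)=\frac{1}{2\pi i}
 \left[\int_{\im z=-\pi}-\int_{\im z=\pi}\right]
 \frac{g(z)\,dz}{1-e^{L-z}}\,,
\end{equation}
where both lines run from left to right.
The kernel has poles with unit residue at $z=z_l$.
Let first $g_0=0$, and move the two lines outward to
$\im(z-L)=\pm(2J+1)\pi$, with $J$ an integer.
There the modulus of the kernel is at most one, and the integrals are
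$O(J^{-\delta})$.
Each pole that is crossed contributes $-g(z_l)$.
Applying this to $g-g_0/z$ gives the first form of
Eq.\ (\ref{eq:images}).
The second follows from the partial-fraction expansion
${\cal A}(L)=1/2-\sum_{l\ge1}(1/z_l+1/z_{-l})$.
Both extend to $|\im L|=\pi$ by continuity.

\section{Bounds on the NLO kernels}
\label{app:kernels}

\emph{Norms.}
By orthogonality, $\|\varphi\|_0^2=\int_0^1|\varphi|^2dx/(6x\bar x)$.
The derivative of $6x\bar xC_n^{3/2}(2x-1)$ is $-3(n+1)(n+2)$ times the
Legendre polynomial of degree $n+1$ in $2x-1$.
Hence $\|\varphi\|_1^2$ is equivalent to $\int_0^1|d\varphi/dx|^2dx$.
Since the harmonics vanish at the end points, Hardy's inequality gives
the first bound in Eq.\ (\ref{eq:Hardy}) for $s=1$.
It states that $1/(x\bar x)\le Ce^{2\DD/\kappa}$ as positive operators
in the scalar product that belongs to $\|\cdot\|_0$.
By the L\"owner--Heinz theorem \cite{Heinz51}, such an inequality is
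preserved when both sides are raised to a power $0\le s\le1$.
This proves the first bound in general.
The second follows from it by duality and the Cauchy--Schwarz
inequality.

\emph{Evolution kernel.}
The diagonal elements of $\BB_0$ are bounded, because the logarithmic
growth of the anomalous dimensions is given by the cusp term
\cite{Kor89,MVV04}.
The off-diagonal elements were found by M\"uller \cite{Mul95}; see
Eqs.\ (3.8)--(3.11) of \cite{MNP98}.
In our normalization they read, for even $n>m$,
\begin{eqnarray}
 (\BB_0)_{nm}&=&-\frac{2(2n+3)(m+1)(m+2)}{(n+1)(n+2)}\,(\nu_n-\nu_m)
 \nonumber\\
 &&\times\left\{\frac{\kappa\,[E_{nm}+S_1(n+1)]-\nu_m-1}{(n-m)(n+m+3)}
   +\frac{\kappa\,E_{nm}}{2(m+1)(m+2)}\right\},
\label{eq:B0}\\
 E_{nm}&=&\psi\!\left(\tfrac{n+m+4}{2}\right)
   -\psi\!\left(\tfrac{n-m}{2}\right)+2\psi(n-m)-2\psi(n+2)\,,
\end{eqnarray}
where $\psi$ is the digamma function.
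Put $X=(2n+5)/4$ and $Y=(2m+3)/4$.
The duplication formula and the series for $\psi$ give
\begin{eqnarray}
 E_{nm}&=&\psi(X+Y)+\psi(X-Y)-\psi(X+\tfrac14)-\psi(X-\tfrac14)
 \nonumber\\
 &=&-\frac{(m+1)(m+2)}{2}\sum_{j\ge0}
   \frac{X+j}{[(X+j)^2-Y^2]\,[(X+j)^2-\frac1{16}]}\,.
\end{eqnarray}
Let $r=(m+1)/(n+1)$.
The first line and $\psi(x)=\ln x+O(1)$ for $x\ge1$ show that
$|E_{nm}|\le C-\ln(1-r)$.
In the second line we use
$(X+j)^2-Y^2\ge(X+j)^2(1-Y^2/X^2)$ and $X^2-Y^2\ge(n+1)^2(1-r)/4$ to get
\begin{equation}
 \frac{|E_{nm}|}{(m+1)(m+2)}\le\frac{C}{(n+1)^2(1-r)}\,.
\end{equation}
By Eq.\ (\ref{eq:nu}), $0<\nu_n-\nu_m\le C\ln(1/r)$ and
$|\kappa S_1(n+1)-\nu_m|\le C(1-\ln r)$.
Thus no logarithm of $n$ alone survives in Eq.\ (\ref{eq:B0}), and
\begin{equation}
 |(\BB_0)_{nm}|\le\frac{C\,r^2}{n+1}\,\frac{\ln(1/r)}{1-r}\,
   \big[1-\ln r-\ln(1-r)\big]
 \le\frac{C}{n+1}\,\frac{r^{7/4}}{(1-r)^{1/4}}\,.
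\end{equation}
In a basis that is orthonormal for $\|\cdot\|_1$, the elements acquire a
factor of order $r^{-3/2}$ and are at most
$C(n+1)^{-1}r^{1/4}(1-r)^{-1/4}$.
The row sums are bounded by $C\int_0^1(1-r)^{-1/4}dr$.
In a column sum, the terms with $r\ge1/2$ are bounded in the same way,
and the others by $C(m+1)^{1/4}\sum_{n>2m}(n+1)^{-5/4}\le C$.
Schur's test now shows that $\BB_0$ is bounded, which proves (E) at NLO.

\emph{Hard kernel.}
According to Eqs.\ (2.9), (2.14), and (2.21) of \cite{MNP98}, the product
$\bar x\bar y\,t_1$ is a quadratic polynomial in $\ln x$, $\ln\bar x$,
$\ln y$, and $\ln\bar y$, plus a multiple of
\begin{equation}
 (1-x-y)\,\Phi(x,\bar y)+\frac{{\cal R}(x,y)}{(x-y)^2}\,,
\label{eq:hard}
\end{equation}
where
\begin{eqnarray}
 \Phi(x,y)&=&\frac{2\Li(x)-2\Li(y)+\ln(xy)\ln(\bar x/\bar y)}{x-y}
   =\Phi(\bar x,\bar y)\,,\\
 {\cal R}(x,y)&=&(2xy-x-y)\ln(xy)+q(x,y)\frac{\ln\bar y}{y}
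   +q(y,x)\frac{\ln\bar x}{x}-(x\bar x^2+y\bar y^2)\,\Phi(x,y)\,,\qquad
\end{eqnarray}
and $q(x,y)=-2xy^2-2y^2+10xy-2y-4x^2$.
The function $\Phi(x,y)$ equals $H(x,\bar y)$ of that reference.
Indeed, either expression, multiplied by $x-y$, vanishes at $x=y$ and has
the differential
$\ln(\bar x\bar y)\,d\ln(y/x)+\ln(xy)\,d\ln(\bar x/\bar y)$.

The first term in Eq.\ (\ref{eq:hard}) is bounded by two powers of
logarithms, and so is the second away from the diagonal $x=y$.
The function ${\cal R}$ is symmetric.
It vanishes on the diagonal, because $q(x,x)=-2x\bar x^2$ and
$\Phi(x,x)=-2(\ln\bar x)/x-2(\ln x)/\bar x$.
It therefore has a double zero there, and only the two corners need
attention.

Near $(0,0)$ we have ${\cal R}={\cal R}_1\ln(xy)+{\cal R}_2$, with
${\cal R}_{1,2}$ analytic and symmetric.
Since $\ln x$ is not meromorphic at $x=0$, both coefficients vanish on
the diagonal, and so both are divisible by $(x-y)^2$.
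Near $(1,1)$ the same argument applies with $\ln(\bar x\bar y)$, apart
from the additional term
$\frac12[q(y,x)/x-q(x,y)/y]\ln(\bar x/\bar y)$.
Its coefficient is antisymmetric and vanishes to second order at
$(1,1)$, as $q$ does.
Its contribution to Eq.\ (\ref{eq:hard}) is thus at most
\begin{equation}
 C\,\frac{\bar x+\bar y}{|\bar x-\bar y|}
  \left|\ln\frac{\bar x}{\bar y}\right|
 \le C\left(1+\left|\ln\frac{\bar x}{\bar y}\right|\right).
\end{equation}
This proves (T) at NLO.

\section{ERBL evolution along complex paths}
\label{app:evolution}

We first note that a lower triangular matrix $\BB$ which is bounded in
$\|\cdot\|_1$ obeys the same bound in $\|\cdot\|_s$ for all $s<1$.
Indeed, $\Pi_N\BB=\Pi_N\BB\Pi_N$, and
\begin{equation}
 \|\varphi\|_s^2=\sum_N(\omega_N-\omega_{N+2})\,\|\Pi_N\varphi\|_1^2\,,
 \qquad \omega_N=e^{-2(1-s)\nu_N/\kappa}\,,
\end{equation}
with positive coefficients.
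Let $M$ be the supremum of the norm of $\BB(a)/P(a)$ over the disk
$|a|\le1/\pi$ and the interval $[0,a_*]$.
It is finite, because $P$ has no zeros there.

In terms of the coupling, Eq.\ (\ref{eq:ERBL}) reads
\begin{equation}
 d\varphi=-\DD\,\varphi\,d\tau+\frac{\BB(a)}{P(a)}\,\varphi\,da\,.
\end{equation}
We work with the finite system for $\Pi_N\varphi$ and let $N\to\infty$ at
the end, since no constant will depend on $N$.
The solution is analytic in the disk cut along the negative axis.
By Eq.\ (\ref{eq:abound}), the continuation in $z$ does not cross this
cut, so that we may choose the path in the $a$ plane freely.
We go from $a_*$ to $|a|$ along the real axis and then to $a$ along a
circular arc.
The length of this path is at most
$\varrho=\big|a_*-|a|\big|+\pi|a|$.

For $a'$ on the path, define
$\chi(a')=e^{[\tau(a')-\tau(a)]\DD}\varphi(a')$.
Then
\begin{equation}
 \frac{d\chi}{da'}=e^{[\tau(a')-\tau(a)]\DD}\,\frac{\BB(a')}{P(a')}\,
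   e^{-[\tau(a')-\tau(a)]\DD}\,\chi\,.
\end{equation}
The norm of the operator on the right for the index $s$ equals that of
$\BB/P$ for the index $s(a')=s+\kappa\re[\tau(a')-\tau(a)]$.
On the arc, $s(a')\le s+2\kappa\bar h$ by Eq.\ (\ref{eq:tau}).
On the real segment $s(a')$ is monotonic, and it starts from
$s-\kappa\re\tau(a)$.
If these two numbers do not exceed one, the norm is at most $M$ along
the whole path, and Gronwall's inequality yields
\begin{equation}
 \|\varphi(a)-e^{-\tau(a)\DD}\varphi_*\|_s
 \le\left(e^{M\varrho}-1\right)\|\varphi_*\|_{s-\kappa\re\tau(a)}\,.
\label{eq:Gronwall}
\end{equation}
For $s<s_1$ and $\re\tau(a)\ge\tau_\Omega$ both requirements are met, and
$s-\kappa\re\tau(a)\le s_0$.
Consequently,
\begin{equation}
 \|\varphi(a)\|_s\le e^{M\varrho}\|\varphi_*\|_{s_0}
 \le C\|\varphi_*\|_{s_0}\,.
\label{eq:bounded}
\end{equation}
This proves Eq.\ (\ref{eq:key}) unless $|a|$ is small.

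For small $|a|$ we restart the evolution at the real point
$a_1=|a|^{1/2}$, where Eq.\ (\ref{eq:bounded}) applies.
The remaining path has length $O(|a|^{1/2})$, and the remaining time
$\tau'=\tau(a)-\tau(a_1)$ satisfies
$\re\tau'=\frac12\ln(1/|a|)+O(1)\ge0$.
Equation (\ref{eq:Gronwall}), and the fact that $\nu_n\ge\nu_2$ for
$n\ge2$, give
\begin{eqnarray}
 \|\varphi(a)-e^{-\tau'\DD}\varphi(a_1)\|_s
   &\le&C\,|a|^{1/2}\,\|\varphi(a_1)\|_s\,,\\
 \|e^{-\tau'\DD}\varphi(a_1)-\varphi_0\,\varphi^\text{as}\|_s
   &\le&C\,|a|^{\nu_2/2}\,\|\varphi(a_1)\|_s\,.
\end{eqnarray}
Since $\nu_2<1$, adding these bounds proves Eq.\ (\ref{eq:key}).
We have kept the conserved moment $\varphi_0$ explicit, so that the
estimate also covers differences of normalized DAs, for which
$\varphi_0=0$.

For fixed $N$ one may take $\Gamma=aP$, so that $h=0$, and include the
rest of the kernel in $\BB$.
All norms are then equivalent, and the restriction $\re\tau\ge\tau_\Omega$
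can be met for all $|a|\le1/\pi$ by replacing $\tau_\Omega$ with
$\tau(1/\pi)$ and allowing any index, at the price of an $N$-dependent
$M$.
Neither (E) nor Eq.\ (\ref{eq:crit}) is needed in this case.

\section{Convergence thresholds}
\label{app:thresholds}

\emph{End-point exponent.}
For $\varphi_*\propto(x\bar x)^p$, the connection formula for Gegenbauer
polynomials gives
\begin{equation}
 \varphi_{2j}=\frac{2(4j+3)}{3(2j+1)(2j+2)}\,
   \frac{(1-p)_j\,(3/2)_j}{j!\,(p+3/2)_j}\,.
\end{equation}
For $-1<p\le1/2$ these moments behave as a nonzero constant times
$j^{-1-2p}$.
Hence $\|\varphi_*\|_{s_0}$ is finite precisely for $s_0<2p$.
With one-loop running and $\Omega=\{L\}$ we have
$\tau_\Omega=\ln(a_*|z_1|)$, so that Eq.\ (\ref{eq:crit}) can be
satisfied if $p>p_c$.

Now let $p<p_c$.
We have $f_N(z)=W_N(z)^2/z$ with
$W_N(z)=\sum_{n\le N}\varphi_n(a_*z)^{-\nu_n}$.
Since $\nu_n=\kappa\ln n+\text{const}+O(1/n)$, it follows that
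\begin{equation}
 W_N(z_1)\sim c\,N^\zeta\,,\qquad
 \zeta=-2p-\kappa\ln(a_*z_1)\,,\qquad c\ne0\,,
\end{equation}
where $\re\zeta>0$ and $\im\zeta\ne0$.
For $|l|\ge2$,
\begin{equation}
 |W_N(z_l)-1|\le\left|\frac{z_2}{z_l}\right|^{\nu_2}
   \sum_{2\le n\le N}|\varphi_n|\,|a_*z_2|^{-\nu_n}\,,
\end{equation}
and the last sum is $o(N^{\re\zeta})$, because $|z_2|>|z_1|$.
Equation (\ref{eq:images}) therefore yields
$[f_N]_\an=-2\re(c^2N^{2\zeta}/z_1)+o(N^{2\re\zeta})$.
The phase of $N^{2\zeta}$ increases or decreases without bound, in steps
that tend to zero, so that this sequence is unbounded.

\emph{Fixed factorization scale.}
Let $z$ be real, and write $z_l=z+2\pi il$ and
$w_l=1-L_\text{F}/z_l$.
Then
\begin{equation}
 |w_l|^2=1+\frac{L_\text{F}(L_\text{F}-2z)}{z^2+4\pi^2l^2}\,,
\end{equation}
and the condition $\muR\ge\Lambda\mu_\text{F}$ means
$z\ge L_\text{F}/2$.
The coefficient $g_0$ of $G_j$ is $(-1)^j\binom{\nu}{j}=O(j^{-1-\nu})$.

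If $z\ge L_\text{F}/2$, then $|w_l|\le1$ and
$|w_l^j-1|\le2(jL_\text{F}/|z_l|)^\delta$ for any
$0<\delta<\min(\nu,1)$.
Because $|z_l|\ge2\pi>|\ln\lambda_\text{R}|$, the non-constant Taylor
coefficients of $(1-\epsilon\ln\lambda_\text{R}/z_l)^{-1-\nu}$ have an
absolute sum of order $1/|z_l|$.
Hence
\begin{equation}
 \sum_j\left|G_j(z_l)-\frac{(-1)^j}{z_l}\binom{\nu}{j}\right|
 \le\frac{C}{|z_l|^{1+\delta}}\,,
\end{equation}
and the sums over $j$ and $l$ may be interchanged in
Eq.\ (\ref{eq:images}).
Since $\sum_j(-1)^j\binom{\nu}{j}=0$, the result is
$-\sum_{l\ne0}G(1,z_l)$.
This is the analytic image of the evolved term
$L_\text{F}^\nu/L^{1+\nu}$.

If $z<L_\text{F}/2$, then $|w_1|>|w_2|>\ldots>1$.
For small $\epsilon$,
\begin{equation}
 \sum_j\epsilon^j[G_j]_\an=(1-\epsilon)^\nu{\cal A}(z)
 -\sum_{l\ne0}\left[G(\epsilon,z_l)-\frac{(1-\epsilon)^\nu}{z_l}\right].
\end{equation}
The first term and the sum over $|l|\ge2$ are analytic for
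$|\epsilon|<1/|w_2|$.
The terms $l=\pm1$ have branch points at $\epsilon=1/w_{\pm1}$, which are
distinct because $w_1$ is not real, and so cannot cancel.
The radius of convergence is therefore $1/|w_1|<1$, and
$\limsup_j|[G_j]_\an|^{1/j}=|w_1|>1$.
This proves Eq.\ (\ref{eq:threshold}).

\begin{thebibliography}{99}
\bibitem{ER80}
A.~V.~Efremov and A.~V.~Radyushkin, Phys.\ Lett.\ B {\bf 94}, 245 (1980).
\bibitem{LB80}
G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D {\bf 22}, 2157 (1980).
\bibitem{SS97}
D.~V.~Shirkov and I.~L.~Solovtsov, Phys.\ Rev.\ Lett.\ {\bf 79}, 1209
(1997).
\bibitem{KS01}
A.~I.~Karanikas and N.~G.~Stefanis, Phys.\ Lett.\ B {\bf 504}, 225
(2001) [hep-ph/0101031].
\bibitem{BMS05}
A.~P.~Bakulev, S.~V.~Mikhailov, and N.~G.~Stefanis, Phys.\ Rev.\ D
{\bf 72}, 074014 (2005).
\bibitem{CK12}
G.~Cveti\v{c} and A.~V.~Kotikov, J.\ Phys.\ G {\bf 39}, 065005 (2012)
[arXiv:1106.4275].
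\bibitem{KZ22}
A.~V.~Kotikov and I.~A.~Zemlyakov, arXiv:2203.09307.
\bibitem{BKS05}
A.~P.~Bakulev, A.~I.~Karanikas, and N.~G.~Stefanis, Phys.\ Rev.\ D
{\bf 72}, 074015 (2005) [hep-ph/0504275].
\bibitem{BPS09}
A.~P.~Bakulev, A.~V.~Pimikov, and N.~G.~Stefanis, arXiv:0904.2304.
\bibitem{MNP01}
B.~Meli\'c, B.~Ni\v{z}i\'c, and K.~Passek, hep-ph/0107311;
hep-ph/0107295.
\bibitem{AMS18}
C.~Ayala, S.~V.~Mikhailov, and N.~G.~Stefanis, arXiv:1806.07790.
\bibitem{AMP25}
C.~Ayala, S.~V.~Mikhailov, and A.~V.~Pimikov, arXiv:2505.18349.
\bibitem{ZCK26}
I.~A.~Zemlyakov, I.~L.~Chuev, and A.~V.~Kotikov, arXiv:2608.00564.
\bibitem{CCFJ23}
L.-B.~Chen, W.~Chen, F.~Feng, and Y.~Jia, Phys.\ Rev.\ Lett.\ {\bf 132},
201901 (2024); we use the corrected version of arXiv:2312.17228.
\bibitem{Ji24}
Y.~Ji {\it et al.}, arXiv:2411.03658.
\bibitem{BMMS17}
V.~M.~Braun, A.~N.~Manashov, S.~Moch, and M.~Strohmaier, JHEP {\bf 06},
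037 (2017) [arXiv:1703.09532].
\bibitem{Lat26}
``Precise Determination of Pion and Kaon Distribution Amplitudes from
Lattice QCD,'' arXiv:2612.31533.
\bibitem{MVV04}
S.~Moch, J.~A.~M.~Vermaseren, and A.~Vogt, Nucl.\ Phys.\ B {\bf 688},
101 (2004).
\bibitem{BCK17}
P.~A.~Baikov, K.~G.~Chetyrkin, and J.~H.~K\"uhn, Phys.\ Rev.\ Lett.\
{\bf 118}, 082002 (2017).
\bibitem{RT14}
A.~V.~Radyushkin and A.~Tandogan, Phys.\ Rev.\ D {\bf 89}, 074003
(2014).
\bibitem{Heinz51}
E.~Heinz, Math.\ Ann.\ {\bf 123}, 415 (1951).
\bibitem{Kor89}
G.~P.~Korchemsky, Mod.\ Phys.\ Lett.\ A {\bf 4}, 1257 (1989).
\bibitem{Mul95}
D.~M\"uller, Phys.\ Rev.\ D {\bf 49}, 2525 (1994); {\bf 51}, 3855
(1995).
\bibitem{MNP98}
B.~Meli\'c, B.~Ni\v{z}i\'c, and K.~Passek, Phys.\ Rev.\ D {\bf 60},
074004 (1999) [hep-ph/9802204].
\end{thebibliography}

\end{document}
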